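# Eigenvalue and matrix integrals for the tau function of the N=(1|1) superconformal Toda lattice hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tau function of the semi-infinite N=(1|1) Toda lattice and chain hierarchies is written as a ratio of two supereigenvalue integrals, with all bosonic and fermionic times included. For the chain we prove that no single finite-dimensional eigenvalue, matrix or supermatrix integral can replace this ratio. For equal spectral densities one series of fermionic flows is integrated in closed form. The tau function then equals the partition function of the super-Virasoro eigenvalue model divided by the square of that of the Hermitian one-matrix model. We also realize this eigenvalue model as a matrix integral whose action is polynomial and independent of the matrix size.

*Keywords:* Toda lattice; Supersymmetry; Tau function; Matrix models; Supereigenvalue model

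## 1. Introduction

Lechtenfeld and Sorin [1] constructed the fermionic flows of the N=(1|1) Toda lattice hierarchy and proposed a superdeterminant formula for its semi-infinite tau function. Kadyshevsky and Sorin [2] later established the algebra of these flows within Ikeda's super Toda hierarchy [3]. The tau function of the bosonic Toda chain is at once a determinant, an eigenvalue integral and a matrix integral. Ref. [1] asked whether the last two forms have supersymmetric counterparts, and related problems were posed in [4,5]. We know of no answer in the literature.

The same gap appears from the side of matrix models. The supereigenvalue model of Alvarez-Gaumé, Itoyama, Mañes and Zadra [6] obeys super-Virasoro constraints. Its free energy is quadratic in the fermionic couplings and is determined by the Hermitian model [7,8,9]. Supersymmetric hierarchies have been associated with its double scaling limit [10], but, as far as we know, it has not been related to a super Toda tau function at finite size $N$. Takama [11] lifted it to a matrix integral, whose measure contains the inverse of an $N$-dependent multi-trace polynomial of degree $N(N-1)$.

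This paper treats both problems. In section 2 we derive an eigenvalue representation of the general tau function as a ratio. In section 3 we show that its denominator cannot be removed, and that generically its exponent cannot be lowered. In section 4 we obtain the model of [6] from the Toda chain at every finite $N$. In section 5 we construct a polynomial matrix action for it. An appendix displays the lowest cases.

## 2. Eigenvalue representation of the tau function

We first recall the solution of [1]. Let $D_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial_\pm$. The semi-infinite hierarchy is governed by an even superfield $\tau_0$ satisfying

$$
\Big(\frac{\partial}{\partial\theta_k^\pm}-\sum_{l\ge1}\theta_l^\pm\frac{\partial}{\partial t^\pm_{k+l-1}}\Big)\tau_0=-D_\pm\partial_\pm^{k-1}\tau_0,\qquad 
\frac{\partial\tau_0}{\partial t_k^\pm}=\partial_\pm^k\tau_0 . \tag{1}
$$

The tau functions are $\tau_{-1}=1$ and

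$$
\tau_j=\operatorname{sdet}\big(D_+^pD_-^q\tau_0\big)_{0\le p,q\le j}
=\frac{\det(\mathsf A-\mathsf B\mathsf D^{-1}\mathsf C)}{\det\mathsf D}. \tag{2}
$$

The blocks arise from sorting $p$ and $q$ by parity. The sizes of $\mathsf A$ and $\mathsf D$ are $n=\lfloor j/2\rfloor+1$ and $m=j+1-n$. We write $Z_m=\det\mathsf D$ and $Z_0=1$. All quantities are formal series in the times, and the determinants we divide by are assumed invertible.

Formula (2) was checked in [1] for small $j$. For completeness we verify the lattice equation for all $j$, by the standard Gauss factorization (cf. [3,12]). Put $G=(D_+^pD_-^q\tau_0)_{p,q\ge0}$, $J=\operatorname{diag}((-1)^p)$ and $T_{pq}=\delta_{p+1,q}$. The operators $JD_\pm$ obey the ordinary Leibniz rule on even supermatrices, and

$$JD_+G=JTG,\qquad JD_-G=GT^\top .$$

Factorize $G=LR$, with $L$ lower unitriangular and $R$ upper triangular with diagonal entries $g_p$. Then $\tau_j=\prod_{p\le j}g_p^{(-1)^p}$, and

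$$L^{-1}(JD_+L)+(JD_+R)R^{-1}=L^{-1}JTL,\qquad L^{-1}(JD_-L)+(JD_-R)R^{-1}=RT^\top R^{-1}.$$

Summing the diagonal entries $0,\dots,j$ of the first equation gives $D_+\ln\tau_j=(-1)^jL_{j+1,j}$. The subdiagonal of the second gives $(-1)^{j+1}D_-L_{j+1,j}=g_{j+1}/g_j$. Hence, as required,

$$D_-D_+\ln\tau_j=-(\tau_{j-1}/\tau_{j+1})^{(-1)^j}.$$

We now pass to spectral variables, absorbing $x^\pm$ into $t_1^\pm$ and setting $\theta^\pm=0$. After a factor $\lambda_\pm$ is absorbed into the odd spectral parameter $\eta_\pm$, the solution of (1) given in [1] reads $\tau_0=\int d\nu$, where

$$
d\nu=d\lambda_+d\lambda_-\,d^2\eta\;w\,\exp\sum_\pm\big[V_\pm(\lambda_\pm)+\eta_\pm\psi_\pm(\lambda_\pm)\big], \tag{3}
$$

$$
V_\pm(\lambda)=\sum_{k\ge1}t_k^\pm\lambda^k,\qquad \psi_\pm(\lambda)=\sum_{k\ge1}\theta_k^\pm\lambda^{k-1},\qquad w=\rho_2+\eta_+\chi_++\eta_-\chi_-+\eta_+\eta_-\rho_1 .
$$

Here $\int d^2\eta\,\eta_+\eta_-=1$. The even densities $\rho_{1,2}$ and the odd densities $\chi_\pm$ are arbitrary functions of $\lambda_\pm$ with finite moments. The dependence on $\theta^\pm$ is restored by a supertranslation, which only changes $w$. The chain is the case $\lambda_+=\lambda_-=\lambda$, with a single potential $V=\sum_k t_k\lambda^k$.

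Applying (1) with $k=1$ to (3), we find for $\alpha,\beta\in\{0,1\}$

$$
D_+^{2a+\alpha}D_-^{2b+\beta}\tau_0=\int d\nu\;\lambda_+^a\lambda_-^b\,\zeta_+^\alpha\zeta_-^\beta,\qquad \zeta_\pm\equiv\eta_\pm+\lambda_\pm\psi_\pm(\lambda_\pm). \tag{4}
$$

We need a replacement for the Vandermonde determinant $\Delta(\lambda)=\prod_{i<k}(\lambda_k-\lambda_i)$. For $m$ points $z_i=(\lambda_{i\pm},\eta_{i\pm})$ put

$$
\Omega^+=\zeta_{1+}\cdots\zeta_{m+}\,\Delta(\lambda_+),\qquad \Omega^-=\zeta_{m-}\cdots\zeta_{1-}\,\Delta(\lambda_-).
$$

Both are symmetric in the points. For a cluster $\mathbf z=(z_0,\dots,z_m)$ of $m+1$ points put

$$
S_a^\pm(\mathbf z)=\sum_{s=0}^m\lambda_{s\pm}^a\,\Omega^\pm(z_0,\dots,\widehat{z_s},\dots,z_m).
$$

Finally, for $n$ clusters define

$$
\begin{aligned}
\Delta_j^+&=\sum_{\sigma}\operatorname{sgn}\sigma\;S^+_{\sigma(0)}(\mathbf z_0)\cdots S^+_{\sigma(n-1)}(\mathbf z_{n-1}),\\
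\Delta_j^-&=\sum_{\sigma}\operatorname{sgn}\sigma\;S^-_{\sigma(n-1)}(\mathbf z_{n-1})\cdots S^-_{\sigma(0)}(\mathbf z_0),
\end{aligned}
$$

where $\sigma$ permutes $0,\dots,n-1$.

*For every $j$ and $w$, for both the lattice and the chain,*

$$
\tau_j=\frac{\displaystyle\frac1{n!\,((m+1)!)^n}\int\prod_{i=1}^{n(m+1)}d\nu(z_i)\;\Delta_j^+\Delta_j^-}
{\displaystyle\Big(\frac1{m!}\int\prod_{i=1}^{m}d\nu(z_i)\;\Omega^+\Omega^-\Big)^{n+1}} . \tag{5}
$$

To prove this, note that $\Omega^+\Omega^-=\Delta(\lambda_+)\Delta(\lambda_-)\prod_i\zeta_{i+}\zeta_{i-}$. By (4) and Andréief's identity, the bracket in the denominator is $Z_m$.

Next integrate $S_a^+S_b^-$ over one cluster. There are $m+1$ terms in which both factors omit the same point, and each gives $m!\,\mathsf A_{ab}Z_m$. The other $m(m+1)$ terms have equal integrals. The one that omits $z_0$ in $\Omega^+$ and $z_1$ in $\Omega^-$ is

$$
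\lambda_{0+}^a\lambda_{1-}^b\;\zeta_{1+}\zeta_{0-}\prod_{i\ge2}\zeta_{i+}\zeta_{i-}\;\Delta(\lambda_{1+},\lambda_{2+},\dots)\,\Delta(\lambda_{0-},\lambda_{2-},\dots).
$$

Expand the two determinants in powers $\lambda_{1+}^k$ and $\lambda_{0-}^l$. The integral over $z_2,\dots,z_m$ gives $(m-1)!$ times the $(k,l)$ cofactor of $\mathsf D$. The remaining two integrals give $\mathsf C_{kb}\mathsf B_{al}=-\mathsf B_{al}\mathsf C_{kb}$. Therefore

$$
E_{ab}\equiv\frac1{(m+1)!}\int\prod_{s=0}^md\nu(z_s)\,S_a^+S_b^-=\big(Z_m\mathsf A-\mathsf B\operatorname{adj}(\mathsf D)\,\mathsf C\big)_{ab}. \tag{6}
$$

Because of their opposite orderings, $\Delta_j^+$ and $\Delta_j^-$ multiply without extra signs into products of even pairs $S_a^+(\mathbf z_i)S_b^-(\mathbf z_i)$. The numerator of (5) is thus $\det E=Z_m^{n+1}\tau_j$, which proves (5).

Khudaverdian and Voronov [13] expressed a Berezinian as a ratio of two polynomials in supertraces, of the same degrees $n(m+1)$ and $m(n+1)$. Formula (5) is a counterpart for moment matrices in which both integrands factorize, as they do in the bosonic eigenvalue integral.

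## 3. The denominator cannot be removed

From now on we consider the chain. We call a series $F$ in the times a *finite integral* if

$$
F=\int[d\Phi]\;\exp\sum_{k\ge1}t_k\,O_k(\Phi). \tag{7}
$$

Here $\Phi$ denotes finitely many even and odd variables, and the $O_k$ are even polynomials with complex coefficients. The symbol $\int[d\Phi]$ is any linear functional on polynomials. It may depend arbitrarily on the fermionic times, but not on the $t_k$. This class contains eigenvalue, supereigenvalue, multi-matrix and supermatrix models of any finite size and with any measure. It also contains the numerator and the denominator of (5).

Call a density $\rho$ *nondegenerate* if no nonzero polynomial $f$ makes all moments of $f\rho$ vanish. Every positive density is nondegenerate. In this section, relations between densities refer to the moments of their numerical parts.

*Let $j\ge1$.*

*(i) If $\rho_1$ and $\rho_2$ are nondegenerate, then $\tau_j$ is not a finite integral.*

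*(ii) If $f\rho_1+g\rho_2=0$ has no polynomial solution $(f,g)\ne(0,0)$, then $Z_m^e\tau_j$ is not a finite integral for any $0\le e\le n$. The exponent $n+1$ in (5) is then minimal.*

The proof has four steps.

First, every finite integral obeys a linear differential equation with constant coefficients. If $\Phi$ has fewer than $K$ even components, then $O_1,\dots,O_K$ satisfy a nonzero polynomial relation modulo the odd variables. By nilpotency some power $Q$ of that polynomial satisfies $Q(O_1,\dots,O_K)=0$. Hence

$$
Q(\partial_1,\dots,\partial_K)F=0,\qquad Q\neq0,\qquad\partial_k=\partial/\partial t_k . \tag{8}
$$

This equation survives when we set $\theta_k^-$ and all Grassmann constants in $w$ to zero. It then holds for each coefficient of the expansion in the $\theta_k^+$. With $\psi=\psi_+$, eq. (4) shows that the blocks become Hankel matrices with the weights

$$
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}\ \longleftrightarrow\ r\begin{pmatrix}\rho_1&-\psi\rho_2\\ \lambda\psi\rho_1&\rho_2\end{pmatrix},\qquad r=e^V. \tag{9}
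$$

Second, we make (8) algebraic. Regard $a_k=\int\lambda^kr\rho_1$ and $d_k=\int\lambda^kr\rho_2$ as linear forms on the space of polynomials $r$. They generate a polynomial ring $\mathcal R$, on which $\partial_l$ acts as the derivation $a_k\mapsto a_{k+l}$, $d_k\mapsto d_{k+l}$. A homogeneous element of $\mathcal R$ that vanishes at $r=e^V$ is zero: substitute $V=\ln(1+\sum_k s_k\lambda^k)$ and then rescale $r$. The coefficients of $Z_m^e\tau_j$ are homogeneous, so for them (8) is an identity in $\mathcal R[1/Z_m]$.

By nondegeneracy the $d_k$ are independent variables, and so are the $a_k$. The polynomial $Z_m$ is irreducible, by induction on $m$. Indeed, it is linear in $d_{2m-2}$ with coefficient $Z_{m-1}$, so it could factorize only if $Z_{m-1}$ divided it. For $m\ge2$ the point $d_k=\delta_{k,m-1}$ excludes this, since there $Z_{m-1}=0$ and $Z_m=\pm1$. Likewise $\det\mathsf A$ is irreducible.

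Third, a pole along $Z_m=0$ contradicts (8). Let $F=H/Z_m^u$, with $u\ge1$ and $H\in\mathcal R$ not divisible by $Z_m$. Let $Q_{\rm top}$ be the part of $Q$ of highest degree. The highest pole in (8) cancels only if $Z_m$ divides $Q_{\rm top}(\partial_1Z_m,\dots,\partial_KZ_m)$.

Take a point $r\neq0$ with $Z_m=0$ and $Z_{m-1}\ne0$. There $\operatorname{adj}\mathsf D=Z_{m-1}\pi\pi^\top$, where $\pi$ is the coefficient vector of a monic polynomial $\pi(\lambda)$ of degree $m-1$. Consequently

$$
\partial_kZ_m=Z_{m-1}\int\lambda^k\pi^2r\rho_2=Z_{m-1}\,(d_{2m-2+k}+\text{lower moments}).
$$

The moments $d_{2m-1},d_{2m},\dots$ can be varied freely without changing $\mathsf D$. These derivatives therefore take arbitrary values, which forces $Q_{\rm top}=0$, a contradiction.

Fourth, we exhibit the poles. At a point of the kind just described, (6) and (9) give $E_{ab}=Z_{m-1}\beta_a\gamma_b$ and

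$$
\det E=n!\,Z_{m-1}^n\prod_{a=0}^{n-1}\beta_a\gamma_a,\qquad \beta_a=\int\lambda^a\pi\psi r\rho_2,\qquad\gamma_a=\int\lambda^{a+1}\pi\psi r\rho_1 .
$$

Under the hypothesis of (ii), these $2n$ linear forms in the $\theta_k^+$ are independent, so their product is nonzero. Some coefficient of $Z_m^e\tau_j=\det E/Z_m^{n+1-e}$ then has a pole. This proves (ii).

For (i), the bosonic term $\det\mathsf A/Z_m$ has a pole unless $n=m$ and $\det\mathsf A$ is a constant multiple of $Z_m$. Suppose this exception occurs. The squares $\pi^2$ span the polynomials of degree at most $2m-2$, so the differentials of $Z_m$ span the same space as $d_0,\dots,d_{2m-2}$. The same holds for $\det\mathsf A$ and $a_0,\dots,a_{2m-2}$, and the two spaces must coincide. Applied to $a_0$, this gives $\rho_1=f\rho_2$ with $f$ a polynomial. Applied to $a_{2m-2}$, it shows that $f$ is constant.

Rescaling $\tau_j$, we may take $\rho_1=\rho_2=\rho$. The term of $\tau_j$ quadratic in $\psi$ is then $-\operatorname{tr}(\mathsf D^{-1}\mathsf B\mathsf D^{-1}\mathsf C)$. At our point, $Z_m^2$ times this term equals

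$$
Z_{m-1}^2\int\pi^2\psi r\rho\;\int\lambda\pi^2\psi r\rho , \tag{10}
$$

which is nonzero by nondegeneracy. There is thus a double pole, and (i) follows.

## 4. Fermionic flows and the supereigenvalue model

The exceptional case of the last proof has a much simpler solution than (5). Let

$$\rho_1=\rho_2=\rho>0,\qquad \chi_\pm=0,\qquad\theta_k^-=0,$$

with all $t_k$ and $\theta_k^+$ arbitrary. Put $d\mu=\rho e^Vd\lambda$ on the real line and $\langle f\rangle=\int f\,d\mu$. Order by order in $\theta^+_k$, the identities below are rational in finitely many moments of $\mu$. Moments of positive densities fill an open set, so we may treat $\mu$ as a positive density in the proofs.

Let $p_k$ be the monic orthogonal polynomials of $\mu$, and let $h_k=\langle p_k^2\rangle$. Then $Z_m=h_0\cdots h_{m-1}$ is, up to a constant, the Hermitian $m\times m$ matrix integral. Introduce the odd linear forms

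$$
\varepsilon_{2k}=\frac{\langle p_k^2\psi\rangle}{h_k},\qquad\varepsilon_{2k+1}=\frac{\langle p_kp_{k+1}\psi\rangle}{h_k},\qquad\varepsilon_{-1}=0,
$$

and the integral

$$
\mathcal Z_N=\frac1{N!}\int\prod_{i=1}^Nd\mu(\lambda_i)\int d^N\eta\;\prod_{i<k}(\lambda_k-\lambda_i+2\eta_k\eta_i)\;e^{\sum_i\eta_i\psi(\lambda_i)}, \tag{11}
$$

where $\int d^N\eta\,\eta_N\cdots\eta_1=1$. In the odd variables $\sqrt{-2}\,\eta_i$, this is the supereigenvalue model of [6], up to normalization, with fermionic couplings proportional to the $\theta_k^+$.

*For all $m$,*

$$
\tau_{2m-1}=\exp\sum_{i=1}^{2m-1}\varepsilon_{i-1}\varepsilon_i,\qquad
\tau_{2m}=h_m\exp\sum_{i=1}^{2m}\varepsilon_{i-1}\varepsilon_i , \tag{12}
$$

*and*

$$
\tau_{2m-1}=\frac{\mathcal Z_{2m}}{Z_m^2},\qquad
\tau_{2m}=\frac1{Z_m^2}\,\frac{\partial\mathcal Z_{2m+1}}{\partial\theta_1^+}. \tag{13}
$$

We begin with (12). The case $m=0$ is trivial, so let $m\ge1$. The Christoffel–Darboux kernel is

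$$
K_m(x,y)=\sum_{k<m}\frac{p_k(x)p_k(y)}{h_k}=\frac{u(x)^\top\epsilon\,u(y)}{x-y},\qquad u=\begin{pmatrix}p_m\\ p_{m-1}/h_{m-1}\end{pmatrix},\quad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{14}
$$

Abbreviate $K_{il}=K_m(x_i,x_l)$ and

$$d\Xi_k=x_2x_4\cdots x_{2k}\;\psi(x_1)\psi(x_2)\cdots\psi(x_{2k})\prod_{i=1}^{2k}d\mu(x_i).$$

We write the blocks (9) in the basis $p_k$, which does not change the superdeterminants. For $j=2m-1$ we have $\mathsf A=\mathsf D$, so $\tau_{2m-1}=\det(1-\mathsf D^{-1}\mathsf B\mathsf D^{-1}\mathsf C)$. Passing to $j=2m$ adds one even row and column, so $\tau_{2m}/\tau_{2m-1}$ is the corresponding Schur complement. Expanding both expressions gives the finite sums

$$
\begin{aligned}
\ln\tau_{2m-1}&=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int K_{12}K_{23}\cdots K_{2k,1}\;d\Xi_k,\\
\frac{\tau_{2m}}{\tau_{2m-1}}&=h_m+\sum_{k\ge1}(-1)^{k-1}\int p_m(x_1)K_{12}\cdots K_{2k-1,2k}\,p_m(x_{2k})\;d\Xi_k .
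\end{aligned}\tag{15}
$$

All terms with $k\ge2$ vanish, because of the following identities.

*For $k\ge2$ and any traceless $2\times2$ matrices $M_1,\dots,M_{2k}$,*

$$
\operatorname{Alt}\frac{x_2x_4\cdots x_{2k}\;M_1\cdots M_{2k}}{x_{12}\,x_{23}\cdots x_{2k-1,2k}}=0,\qquad
\operatorname{Alt}\frac{x_2x_4\cdots x_{2k}\;\operatorname{tr}(M_1\cdots M_{2k})}{x_{12}\,x_{23}\cdots x_{2k,1}}=0. \tag{16}
$$

*Here $x_{il}=x_i-x_l$, and $\operatorname{Alt}$ is the signed sum over permutations of the pairs $(x_i,M_i)$.*

With the $M_i$ fixed, the two expressions are homogeneous in the $x_i$, of negative degrees $1-k$ and $-k$. Their only possible singularities are simple poles at $x_i=x_l$. By antisymmetry it suffices to show that the residues at $x_1=x_2=x$ vanish.

Consider the first expression. Only orderings in which the labels 1 and 2 are adjacent contribute. Fix the order $y_1,\dots,y_{2k-2}$ of the other variables, and insert the pair in any gap or at either end. Its two internal orders combine into $M_1M_2+M_2M_1$, which is a scalar matrix. The sign of the permutation and the numerator $x\,y_2y_4\cdots y_{2k-2}$ do not depend on the place of insertion. The residue is therefore proportional to

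$$
\frac1{x-y_1}+\sum_{i=1}^{2k-3}\frac{y_i-y_{i+1}}{(y_i-x)(x-y_{i+1})}+\frac1{y_{2k-2}-x}.
$$

The $i$-th summand equals $1/(y_i-x)+1/(x-y_{i+1})$, so the sum telescopes to zero. This is the mechanism of the U(1) decoupling identity for Parke–Taylor factors.

In the second expression, rotate each ordering until the label 3 comes first. A rotation by one step is an odd permutation and exchanges even and odd positions. The factor $x_2x_4\cdots x_{2k}$ is thereby replaced by $k$ times the difference of the products over even and over odd positions. This difference again does not depend on where the pair is inserted. The gaps now run around a cycle, and their sum again telescopes to zero. This proves (16).

Now take $M_i=u(x_i)u(x_i)^\top\epsilon$, which is traceless. By (14), the numerator of the closed product of kernels in (15) is $\operatorname{tr}(M_1\cdots M_{2k})$. The numerator of the open product is the $(1,1)$ entry of $M_1\cdots M_{2k}\epsilon^{-1}$. The product of the $\psi(x_i)$ antisymmetrizes the integrands, so only $k=1$ survives.

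To evaluate it, define the monic polynomials

$$
q_{2k}=p_k^2,\qquad q_{2k+1}=p_k\Big(p_{k+1}-\frac{h_k}{h_{k-1}}p_{k-1}\Big),
$$

omitting the last term for $k=0$. Applying (14) to the second factor of $K_{k+1}^2-K_k^2=(K_{k+1}-K_k)(K_{k+1}+K_k)$ and summing over $k$ gives

$$
R_m(x,y)\equiv(x-y)K_m(x,y)^2=\sum_{k<m}\frac{q_{2k+1}(x)q_{2k}(y)-q_{2k}(x)q_{2k+1}(y)}{h_k^2}. \tag{17}
$$

Since $\langle q_{2k+1}\psi\rangle=h_k(\varepsilon_{2k+1}-\varepsilon_{2k-1})$, the first line of (15) becomes

$$
\ln\tau_{2m-1}=-\frac12\iint R_m(x,y)\psi(x)\psi(y)\,d\mu\,d\mu=\sum_{k<m}\frac{\langle q_{2k}\psi\rangle\langle q_{2k+1}\psi\rangle}{h_k^2}=\sum_{i=1}^{2m-1}\varepsilon_{i-1}\varepsilon_i . \tag{18}
$$

In the second line we may replace $x_2$ by $(x_2-x_1)/2$. Then (14) gives $\tau_{2m}/\tau_{2m-1}=h_m(1+\varepsilon_{2m-1}\varepsilon_{2m})$. This proves (12).

We turn to (13) and evaluate $\mathcal Z_N$ by de Bruijn's method [14]. For even $N$ the outcome is a form of the known result of [7,8,9]. We give the derivation because we need it in the basis $q_a$ and for odd $N$ as well.

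For an even antisymmetric array $c_{ik}$ and odd elements $b_i$, let

$$
\begin{aligned}
\Pi(c,b)&\equiv\int d^N\eta\;e^{\sum_{i<k}c_{ik}\eta_k\eta_i+\sum_i\eta_ib_i}\\
&=\sum_l\sum_{\sigma\in S_N}\frac{\operatorname{sgn}\sigma}{2^l\,l!\,(N-2l)!}\;c_{\sigma(1)\sigma(2)}\cdots c_{\sigma(2l-1)\sigma(2l)}\;b_{\sigma(2l+1)}\cdots b_{\sigma(N)} .
\end{aligned}
$$

The odd integral in (11) is $\Delta(\lambda)\Pi(c,b)$, with $c_{ik}=2/(\lambda_k-\lambda_i)$ and $b_i=\psi(\lambda_i)$. All $\sigma$ contribute equally to the $\lambda$ integral, which cancels the factor $1/N!$. Expanding $\Delta=\det q_a(\lambda_i)$ restores a signed sum, now over the indices $0\le a<N$. Thus

$$
\mathcal Z_N=\Pi(\hat c,\hat b),\qquad \hat c_{aa'}=\omega(q_{a'},q_a),\qquad\hat b_a=\langle q_a\psi\rangle, \tag{19}
$$

where

$$
\omega(f,g)=\iint\frac{f(x)g(y)-f(y)g(x)}{x-y}\,d\mu(x)\,d\mu(y).
$$

To justify the termwise integration, replace $1/(x-y)$ by $(x-y)/((x-y)^2+\kappa^2)$. Both sides of (19) converge as $\kappa\to0$, by dominated convergence.

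To find the matrix $\hat c$ we use the classical quasi-Gauss quadrature [15]. For real $z$ with $p_{m-1}(z)\ne0$, the polynomial $(x-z)K_m(x,z)$ has $m$ simple real zeros. They are the nodes of a quadrature for $\mu$ that is exact up to degree $2m-2$ and has weight $1/K_m(z,z)$ at $z$.

Take $f=R_m(\cdot,z)$ and $\deg g<2m$. The integrand of $\omega(f,g)$ has degree at most $2m-2$ in each variable, so the quadrature applies. The polynomial $f$ has double zeros at all nodes except $z$, where $f=0$ and $f'=K_m(z,z)^2$. Only $x=y=z$ contributes, and

$$\omega\big(R_m(\cdot,z),g\big)=g(z).$$

Subtract these identities for $m=k+1$ and $m=k$, and use (17). It follows that $q_{2k}$ and $q_{2k+1}$ are $\omega$-orthogonal to all polynomials of degree below $2k$. Choosing $g=q_{2k}$ and $m=k+1$ then gives $\omega(q_{2k+1},q_{2k})=h_k^2$.

The matrix $\hat c$ is therefore block diagonal, and (19) factorizes. By (18) and (12),

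$$
\begin{aligned}
\mathcal Z_{2m}&=\prod_{k<m}\big(h_k^2+\langle q_{2k}\psi\rangle\langle q_{2k+1}\psi\rangle\big)=Z_m^2\,\tau_{2m-1},\\
\mathcal Z_{2m+1}&=h_m\varepsilon_{2m}\,\mathcal Z_{2m}=Z_m^2\,\tau_{2m}\,\varepsilon_{2m}.
\end{aligned}
$$

Finally, $\partial\varepsilon_{2k}/\partial\theta_1^+=1$ and $\partial\varepsilon_{2k+1}/\partial\theta_1^+=0$. The exponent of $\tau_{2m}$ equals $\sum_{k<m}(\varepsilon_{2k}-\varepsilon_{2k+2})\varepsilon_{2k+1}$, so it does not depend on $\theta_1^+$. Differentiating $\mathcal Z_{2m+1}$ completes the proof of (13).

By (10), the power 2 in the first formula of (13) is minimal. Moreover, $h_k$ is the bosonic limit $\tau_{2k}|$, so the model of [6] is expressed through the Toda chain alone:

$$
\mathcal Z_{2m}=\tau_{2m-1}\prod_{k<m}\big(\tau_{2k}|\big)^2 . \tag{20}
$$

In particular, when $\rho$ is the exponential of a confining polynomial, this combination of tau functions obeys the super-Virasoro constraints of [6].

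## 5. A matrix model with polynomial action

It remains to lift (11) to matrices. We use the following $N\times N$ matrices, together with a vector $v\in\mathbb R^N$:

- real symmetric matrices $X$ and $Y$, and a real antisymmetric matrix $P$;
- a symmetric matrix $\Psi$ and an antisymmetric matrix $\Gamma$, both with Grassmann-odd entries.

With $\rho=e^U$, define

$$
S=\operatorname{Tr}\Big\{U(X)+V(X)+\Psi\,\psi(X)+\tfrac12\Gamma[X,\Psi]+iY\big([X,P]+1-vv^\top\big)\Big\}+v^\top\Psi P\Psi v . \tag{21}
$$

Apart from the potentials, this action is at most quartic, and it does not depend on $N$. Forcing $\Psi$ to commute with $X$ is an idea of Takama [11]. The constraint imposed by $Y$ is a real form of the Calogero–Moser moment map condition of Kazhdan, Kostant and Sternberg [16], which also underlies supersymmetric Calogero models [17]. Here it generates the kernel $1/(\lambda_i-\lambda_k)$ from a polynomial interaction.

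Let $\mathcal M_N$ be the integral of $e^S$ with the flat measure. The $Y$ integral is done first and is understood as a delta function. The $X$ integral is done last.

*For every $N$ there is a constant $c_N\neq0$, independent of $U$ and of all times, such that*

$$
\mathcal M_N=c_N\,\mathcal Z_N . \tag{22}
$$

Indeed, the action and the bosonic measures are $O(N)$ invariant. So is $d\Psi\,d\Gamma$, because conjugation has determinant 1 on the space of all matrices $\Psi+\Gamma$. We may therefore take $X=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ with $\lambda_1<\dots<\lambda_N$, at the cost of a constant times $\Delta(\lambda)$. Degenerate spectra do not meet the constraint, since on an eigenspace of $X$ it equates the identity with a matrix of rank at most one.

The $Y$ integral gives

$$\prod_i\delta(1-v_i^2)\prod_{i<k}\delta\big((\lambda_i-\lambda_k)P_{ik}-v_iv_k\big).$$

Integration over $v$ and $P$ averages over $v_i=\pm1$, sets $P_{ik}=v_iv_k/(\lambda_i-\lambda_k)$, and produces the factor $1/\Delta(\lambda)$.

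Next,

$$\tfrac12\operatorname{Tr}\Gamma[X,\Psi]=\sum_{i<k}(\lambda_k-\lambda_i)\Gamma_{ik}\Psi_{ik}.$$

Up to a fixed sign, the $\Gamma$ integral gives $\Delta(\lambda)\prod_{i<k}\Psi_{ik}$. In the rest of the integrand we may thus put $\Psi=\operatorname{diag}(\eta_1,\dots,\eta_N)$. For every choice of the signs $v_i$,

$$
\operatorname{Tr}\Psi\psi(X)=\sum_i\eta_i\psi(\lambda_i),\qquad v^\top\Psi P\Psi v=\sum_{i<k}\frac{2\eta_k\eta_i}{\lambda_k-\lambda_i}.
$$

The three Jacobians multiply to $\Delta(\lambda)$, and

$$
\Delta(\lambda)\,\exp\sum_{i<k}\frac{2\eta_k\eta_i}{\lambda_k-\lambda_i}=\prod_{i<k}(\lambda_k-\lambda_i+2\eta_k\eta_i).
$$

After the $\eta$ integration, each order in the times is a symmetric polynomial times $\prod_i\rho(\lambda_i)$. The remaining integral converges absolutely, and removing the ordering supplies $1/N!$. This proves (22).

Combining (13) and (22) gives the matrix form of the tau function,

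$$
\tau_{2m-1}=\frac{\mathcal M_{2m}}{c_{2m}Z_m^2},\qquad\tau_{2m}=\frac1{c_{2m+1}Z_m^2}\frac{\partial\mathcal M_{2m+1}}{\partial\theta_1^+}, \tag{23}
$$

where the derivative inserts $\operatorname{Tr}\Psi$, up to a sign.

## 6. Conclusion

We have answered the question of [1] about integral representations. For nondegenerate densities and $j\ge1$, the tau function of the N=(1|1) Toda chain is never a single integral of the form (7). It is always the ratio (5), whose exponent is generically minimal. For equal densities it has the closed form (12) and yields the super-Virasoro eigenvalue model through (13) and (20). That model is in turn the reduction of the polynomial matrix model (21).

Formula (5) includes both series of fermionic times, whereas (12), (13) and (23) concern the lowest superfield component with one series switched on. Supersymmetry is not manifest in (21), and we have not studied its expansion in random surfaces.

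## Appendix

We illustrate the formulae in the lowest cases. For $j=1$ one has $S_0^\pm=\zeta_{0\pm}+\zeta_{1\pm}$, and (5) reads

$$
\tau_1=\frac{\frac12\iint d\nu\,d\nu\,(\zeta_{0+}+\zeta_{1+})(\zeta_{0-}+\zeta_{1-})}{\big(\int d\nu\,\zeta_+\zeta_-\big)^2}=\frac{\mathsf A\mathsf D-\mathsf B\mathsf C}{\mathsf D^2}.
$$

In the setting of section 4, take $\langle1\rangle=\langle\lambda^2\rangle=1$ and $\langle\lambda\rangle=0$. Then $Z_1=h_1=1$ and $\varepsilon_k=\langle\lambda^k\psi\rangle$ for $k=0,1,2$. Directly from (2) and (9),

$$
\tau_1=1+\varepsilon_0\varepsilon_1,\qquad
\tau_2=\det\begin{pmatrix}1+\varepsilon_0\varepsilon_1&\varepsilon_0\varepsilon_2\\0&1+\varepsilon_1\varepsilon_2\end{pmatrix}=1+\varepsilon_0\varepsilon_1+\varepsilon_1\varepsilon_2 .
$$

Directly from (11),

$$
\mathcal Z_2=1+\varepsilon_0\varepsilon_1,\qquad\mathcal Z_3=\varepsilon_2+\varepsilon_0\varepsilon_1\varepsilon_2 .
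$$

Thus $\mathcal Z_2=\tau_1$ and $\partial\mathcal Z_3/\partial\theta_1^+=\tau_2$, in agreement with (12) and (13).
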